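\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mainprop}[main]{Proposition}
\newtheorem*{ques*}{Question}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
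\newcommand{\fd}{\mathfrak{d}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\biq}[2]{#1/\!\!/#2}

\title{Non-formal Generalised K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{generalised K\"ahler manifold, non-formal manifold, biquotient, strong HKT structure}
\subjclass[2020]{53D18 (Primary), 55P62, 53C26, 57T15 (Secondary)}

\begin{document}

\begin{abstract}
Compact K\"ahler manifolds are formal. We show that this theorem does not extend to generalised K\"ahler geometry, and we determine the dimensions in which it fails for simply-connected manifolds: a compact simply-connected non-formal generalised K\"ahler manifold of dimension $d$ exists if and only if $d$ is even and $d\geq 8$.

From dimension ten on the examples are products of $\s^3$ with circle bundles whose Euler class is a Lefschetz class. The same construction yields a non-formal generalised hyperk\"ahler manifold. It also yields simply-connected strong HKT manifolds which are not homotopy equivalent to a product of a Lie group and a K\"ahler manifold.
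\end{abstract}

\maketitle

\section*{Introduction}

Generalised K\"ahler manifolds were discovered by Gates, Hull and Ro\v{c}ek \cite{GHR84} as the targets of sigma models with $(2,2)$ supersymmetry. We use the description due to Gualtieri \cite{Gua14}.

Let $H$ be a closed $3$-form on a manifold $M$. The bundle $\TT M=TM\oplus T^*M$ carries the pairing and the bracket
\begin{align*}
\langle v+\alpha,w+\beta\rangle&=\alpha(w)+\beta(v),\\
[v+\alpha,w+\beta]_H&=[v,w]+L_v\beta-\iota_w\dif\alpha+\iota_w\iota_vH.
\end{align*}
A \emph{Dirac structure} is a maximal isotropic subbundle of $\TT M\otimes\cc$ whose sections are closed under the bracket.

\begin{defi*}
A \emph{generalised K\"ahler structure} on $M$ consists of a closed $3$-form $H$ and two commuting orthogonal complex structures $\J_1,\J_2$ on $\TT M$ with the following properties. The $i$-eigenbundles of $\J_1$ and $\J_2$ are Dirac structures, and for $\G=-\J_1\J_2$ the form $(x,y)=\langle\G x,y\rangle$ is positive definite.
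\end{defi*}

Projecting the eigenbundles of $\G$ to $TM$ one obtains a Riemannian metric with two Hermitian complex structures. Their torsion forms are closed and opposite to each other. K\"ahler manifolds are the basic examples, and compact Lie groups of even dimension are the best known non-K\"ahler ones.

A good part of Hodge theory carries over to this setting, including a version of the $\dif\dif^c$-lemma. For K\"ahler manifolds that lemma gives the theorem of Deligne, Griffiths, Morgan and Sullivan \cite{DGMS75}: a compact K\"ahler manifold is \emph{formal}, i.e.~its de Rham algebra is connected to its cohomology algebra by quasi-isomorphisms. Lie groups are formal too. This leads to the following problem.

\begin{ques*}
Is every compact generalised K\"ahler manifold formal? Is this true at least for the simply-connected ones?
\end{ques*}

The study of formality in this geometry goes back to Cavalcanti \cite{Cav07}. He proved a formality theorem for a Lie algebroid complex attached to the structure, and he used it to exclude invariant generalised K\"ahler structures on nilmanifolds other than tori. So the standard source of non-formal symplectic and complex manifolds is not available. Non-K\"ahler examples have been constructed on complex surfaces \cite{AG07}, on solvmanifolds \cite{FT09}, on blow-ups \cite{CG11,vdL18} and on mapping tori \cite{BF23}; the last article also examines their formality. To our knowledge no non-formal example has been exhibited.

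We answer both questions in the negative. The topological input is an idea of Amann \cite{Ama13}. If the Euler class of a circle bundle is a Lefschetz class, then the total space has no odd cohomology below the middle dimension. If its rational homotopy also lies below the middle dimension, then it cannot be formal. Amann used this to find many non-formal homogeneous spaces. We shall show that his circle bundles become generalised K\"ahler after multiplication by a Lie group.

\vspace{3mm}

The first tool is a construction on biquotients. Let $G$ be a Lie group with a bi-invariant metric $B$, and let $\lambda_\pm\colon U\to G$ be homomorphisms. Assume that the action $u\cdot g=\lambda_-(u)\,g\,\lambda_+(u)^{-1}$ is free, and denote its orbit space by $\biq{G}{U}$. Put $\fm_\pm=\lambda_\pm(\fu)^\perp\subseteq\fg$. We call a complex structure on $\fm_\pm$ \emph{admissible} if it is orthogonal, commutes with $\Ad\lambda_\pm(U)$, and has a subalgebra of $\fg_\cc$ as its $i$-eigenspace.

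\begin{mainprop}\label{propA}
Suppose that $\lambda_-^*B=\lambda_+^*B$ on $\fu$. Then every pair of admissible complex structures on $\fm_-$ and $\fm_+$ induces a generalised K\"ahler structure on $\biq{G}{U}$. The form $H$ and the operator $\G$ do not depend on the pair.
\end{mainprop}

The hypothesis rules out one-sided actions of groups of positive dimension. One additional copy of $G$ is enough to get around this.

\begin{main}\label{theoB}
Let $L$ be the centraliser of a torus in $G^n$, and let $U$ be a closed connected subgroup with $[L,L]\subseteq U\subseteq L$. Let $F$ be a Lie group, possibly trivial. Then
\begin{align*}
(G^n/U)\times G\times F
\end{align*}
admits a generalised K\"ahler structure whenever its dimension is even.
\end{main}

This covers the homogeneous torus bundles over flag manifolds, and it provides non-formal examples from dimension ten on. For dimension eight we need a local modification.

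\begin{mainprop}\label{propC}
Let $M$ be a generalised K\"ahler manifold and let $W\subseteq M$ be open. Suppose that a circle acts on $W$ with generating vector field $v$, preserving $H$, $\J_1$ and $\J_2$. Let $\mu\colon W\to[0,c)$ be a proper invariant smooth function such that the action is free where $\mu>0$ and such that
\begin{align*}
\J_1\dif\mu=v+\xi\qquad\textrm{with}\qquad \dif\xi=\iota_vH.
\end{align*}
For $0<2\varepsilon<c$ remove $\{\mu<\varepsilon\}$ from $M$ and collapse the orbits in $\{\mu=\varepsilon\}$. The resulting manifold has a generalised K\"ahler structure which agrees with the given one outside $\{\mu<2\varepsilon\}$.
\end{mainprop}

The definition of a generalised K\"ahler structure is symmetric in $\J_1$ and $\J_2$, so the proposition holds for $\J_2$ as well. We shall apply both versions to one manifold. Our main result is then

\begin{main}\label{theoD}
A compact simply-connected non-formal generalised K\"ahler manifold of dimension $d$ exists if and only if $d$ is even and $d\geq8$. For each even $d\geq10$ there are infinitely many homotopy types of such manifolds which are diffeomorphic to homogeneous spaces.
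\end{main}

The range of dimensions is thus the same as for symplectic manifolds, where it is due to Babenko--Taimanov \cite{BT00} and Fern\'andez--Mu\~noz \cite{FM08}.

A \emph{generalised hyperk\"ahler structure} has two hypercomplex structures in place of the two complex structures. Each of them is then hyperk\"ahler with closed torsion, or \emph{strong HKT} (cf.~\cite{GP00}). The only compact simply-connected strong HKT manifolds we know of in the literature are products of hyperk\"ahler manifolds and Lie groups.

\begin{main}\label{theoE}
There is a compact non-formal generalised hyperk\"ahler manifold of dimension $32$. Moreover, for $1\leq k<n$ the simply-connected manifold
\begin{align*}
\frac{\SU(2n+1)}{\SU(2k+1)}\times\SU(2n+1)
\end{align*}
is generalised hyperk\"ahler, and it does not have the rational homotopy type of a product of a compact Lie group and a compact K\"ahler manifold.
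\end{main}

Let us say where the geometric tools come from. Proposition \ref{propA} applies the reduction procedure of Bursztyn, Cavalcanti and Gualtieri \cite{BCG07} to the Courant algebroid of a Lie group \cite{ABM09}; see also \cite{Sev15}. It is a geometric counterpart, for free two-sided actions, of the coset construction of Kazama and Suzuki \cite{KS89}. For $n=1$ the two-sided action behind theorem \ref{theoB} is that of the models in \cite{GMM87}, and such quotients are studied as Bismut Ricci flat spaces in \cite{PR24}. Proposition \ref{propC} is a version of Lerman's cut \cite{Ler95}. It rests on the generalised K\"ahler quotient of \cite{LT06,BCG07}, and it is arranged so that the change has compact support.

\vspace{3mm}

\textbf{Lie groups are compact and connected throughout. Unless we indicate otherwise, cohomology has real coefficients.} Formality does not depend on the choice of a field of characteristic zero, and a retract of a formal space is formal. For these facts and for Massey products we refer to \cite{FOT08}, chapter 2.

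\vspace{3mm}

\noindent\textbf{Structure of the article.} Section \ref{sec01} contains the proofs of proposition \ref{propA} and theorem \ref{theoB}, together with the first non-formal examples. Proposition \ref{propC} is proved in section \ref{sec02} and theorem \ref{theoD} in section \ref{sec03}. Section \ref{sec04} deals with theorem \ref{theoE}.

\section{Biquotients and Lefschetz circle bundles}\label{sec01}

We call a section $v+\xi$ of $\TT M$ a \emph{symmetry} if $\dif\xi=\iota_vH$. In this case $[v+\xi,\cdot\,]_H=L_v$. The next lemma is a special case of the results in \cite{BCG07}. We include the proof because we need the identification made in it.

\begin{lemma}\label{lemma01}
Let $U$ act freely on a manifold $P$, preserving a closed $3$-form $\eta$. Let $u\mapsto v_u+\xi_u$ be an equivariant linear map from $\fu$ to the symmetries of $(P,\eta)$, where the $v_u$ generate the action. Suppose that these sections span an isotropic subbundle $K$.

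Then $(K^\perp/K)/U\cong\TT(P/U)$, and there is a closed $3$-form $H$ on $P/U$ with the following property. If $D$ is an invariant Dirac structure on $(P,\eta)$ and $D\cap K_\cc$ has constant rank, then the image of $D\cap K^\perp_\cc$ is a Dirac structure on $(P/U,H)$.
\end{lemma}

\begin{proof}[\textsc{Proof}]
By isotropy $\xi_u(v_{u'})$ is skew in $u$ and $u'$. Choose a principal connection. There is a unique $2$-form $b$ which vanishes on pairs of horizontal vectors and satisfies $\iota_{v_u}b=-\xi_u$ for all $u$. This form is invariant. The isometry $e^b(v+\alpha)=v+\alpha+\iota_vb$ satisfies
\begin{align*}
[e^bx,e^by]_{\eta-\dif b}=e^b[x,y]_\eta .
\end{align*}
We have $\iota_{v_u}(\eta-\dif b)=\dif\xi_u+\dif\iota_{v_u}b=0$. So $\eta-\dif b$ is the pullback of a closed form $H$ on $P/U$.

After applying $e^b$ we may therefore assume that $K$ is the vertical bundle and that $\eta$ is the pullback of $H$. An invariant section of $K^\perp$ is now the sum of an invariant vector field and a basic $1$-form. This gives the asserted isomorphism. The bracket of two such sections is of the same kind, and it projects to the $H$-bracket of their projections.

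The image of $D\cap K_\cc^\perp$ is maximal isotropic by linear algebra. By the rank assumption $D\cap K_\cc^\perp$ is a vector bundle, and sections of its image lift to invariant sections of it. The latter are closed under the bracket.
\end{proof}

\begin{proof}[\textsc{Proof of proposition \ref{propA}}]
Give $\fd=\fg\oplus\fg$ the pairing
\begin{align*}
\langle(X,Y),(X',Y')\rangle=B(Y,Y')-B(X,X').
\end{align*}
Write $X^L$ and $X^R$ for the left- and right-invariant vector fields of $X\in\fg$, and $\flat$ for the metric dual. Following \cite{ABM09} we set
\begin{align}\label{eqn01}
s(X,Y)=Y^L-X^R+\tfrac12\,(Y^L+X^R)^\flat .
\end{align}
The map $s$ preserves the pairings. So it is an isomorphism $G\times\fd\cong\TT G$, and it is equivariant for $G\times G$.

Let $c=B(\cdot,[\cdot,\cdot])$ be the Cartan form. Then $\dif(Y^L)^\flat=-\iota_{Y^L}c$ and $\dif(X^R)^\flat=\iota_{X^R}c$. Hence each $s(\zeta)$ with $\zeta\in\fd$ is a symmetry for $\eta=-c/2$. It therefore acts by the Lie derivative along its vector part, which gives
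\begin{align}\label{eqn02}
[s(\zeta),s(\zeta')]_\eta=s([\zeta,\zeta']).
\end{align}

We regard $\fu$ as a subalgebra of $\fd$ via $(\lambda_-,\lambda_+)$. By assumption it is isotropic. The maps $\lambda_\pm$ have the same kernel in $\fu$, and this kernel is zero because the action is free. Place $\fm_-$ in the first summand of $\fd$ and $\fm_+$ in the second. Counting dimensions, we find
\begin{align*}
\fu^\perp=\fu\oplus\fm_-\oplus\fm_+ .
\end{align*}
Lemma \ref{lemma01} applies to $K=s(\fu)$. It provides a closed form $H$ and an identification
\begin{align*}
\TT(\biq{G}{U})\cong G\times_U(\fm_-\oplus\fm_+).
\end{align*}
Given admissible structures $I_\pm$ we define
\begin{align}\label{eqn03}
\J_1=I_-\oplus I_+,\qquad\qquad\J_2=(-I_-)\oplus I_+ .
\end{align}
These are commuting orthogonal complex structures, and $\G=\pm1$ on $\fm_\pm$. The pairing is negative definite on $\fm_-$ and positive definite on $\fm_+$. So $\langle\G\cdot,\cdot\rangle$ is positive definite.

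It remains to check integrability. Let $\ell_\pm$ be the $i$-eigenspaces of $I_\pm$. They are isotropic subalgebras, they commute with each other in $\fd_\cc$, and they are normalised by $\fu$. Consequently
\begin{align*}
\fu_\cc\oplus\ell_-\oplus\ell_+\qquad\textrm{and}\qquad\fu_\cc\oplus\overline{\ell_-}\oplus\ell_+
\end{align*}
are $U$-invariant maximal isotropic subalgebras of $\fd_\cc$. On sections of an isotropic subbundle the bracket obeys the Leibniz rule in both arguments. So \eqref{eqn02} shows that $s$ maps these subalgebras to Dirac structures on $(G,\eta)$. Both contain $K_\cc$. By lemma \ref{lemma01} they descend to Dirac structures on $\biq{G}{U}$, and these are the $i$-eigenbundles of $\J_1$ and $\J_2$.
\end{proof}

\begin{lemma}\label{lemma02}
Let $L$ be the centraliser of a torus in a Lie group $\Gamma$ with a bi-invariant metric, and let $[L,L]\subseteq U\subseteq L$. If $\fu^\perp$ has even dimension, then it carries an admissible complex structure.
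\end{lemma}

\begin{proof}[\textsc{Proof}]
This is the construction of Wang \cite{Wan54}. We have $\fu^\perp=\mathfrak a\oplus\mathfrak l^\perp$, where $\mathfrak a$ lies in the centre of $\mathfrak l$. Choose a parabolic subalgebra with Levi factor $\mathfrak l_\cc$ and nilradical $\mathfrak n$. Then $\mathfrak l^\perp_\cc=\mathfrak n\oplus\overline{\mathfrak n}$, so $\mathfrak a$ has even dimension. Pick any orthogonal complex structure on $\mathfrak a$. The space $\mathfrak a^{1,0}\oplus\mathfrak n$ is an isotropic $L$-invariant subalgebra, and it is complementary to its conjugate in $\fu^\perp_\cc$.
\end{proof}

\begin{proof}[\textsc{Proof of theorem \ref{theoB}}]
Give $\Gamma=G^{n+1}\times F$ a product metric with the same bi-invariant metric on all copies of $G$. For $u=(u_1,\dots,u_n)\in U$ define elements of $G^{n+1}\subseteq\Gamma$ by
\begin{align}\label{eqn04}
\lambda_-(u)=(u_1,\dots,u_n,1),\qquad\qquad\lambda_+(u)=(1,u_1,\dots,u_n).
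\end{align}
The two maps differ by a permutation of the factors. Hence they induce the same metric on $\fu$.

On $G^{n+1}$ we use the partial products $h_j=g_jg_{j-1}\cdots g_1$ as coordinates. The two-sided action sends $h_j$ to $u_jh_j$ for $j\leq n$, and it fixes $h_{n+1}$. So it is free, and
\begin{align*}
\biq{\Gamma}{U}\cong(G^n/U)\times G\times F .
\end{align*}
Let $T$ be a maximal torus of $G\times F$. Up to the order of the factors, both groups $\lambda_\pm(U)$ lie between $L\times T$ and its commutator subgroup. Lemma \ref{lemma02} gives admissible structures on $\fm_\pm$, and proposition \ref{propA} applies.
\end{proof}

A similar doubling works for arbitrary torus biquotients.

\begin{cor}
Every biquotient $\biq{G}{T}$ by a freely acting torus is a retract of a compact generalised K\"ahler manifold.
\end{cor}

\begin{proof}[\textsc{Proof}]
Let $T$ act by $g\mapsto a(t)\,g\,b(t)^{-1}$. On $G\times G$ take $\lambda_-=(a,b)$ and $\lambda_+=(b,a)$. If $\dim T$ is odd, add a factor $\SU(2)$ on which $T$ acts trivially. Lemma \ref{lemma02}, with $L$ a maximal torus, and proposition \ref{propA} make the quotient generalised K\"ahler. The first projection maps it to $\biq{G}{T}$, and $g\mapsto(g,g^{-1})$ induces a section.
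\end{proof}

We turn to non-formality. The following is the case of Amann's criterion which we need. We recall his argument.

\begin{theo}[Amann \cite{Ama13}]\label{theo01}
Let $X$ be a compact simply-connected K\"ahler manifold of complex dimension $n\geq2$. Suppose that $H^{\mathrm{odd}}(X)=0$ and that $\pi_j(X)\otimes\qq=0$ for $j>n$. Let $E\to X$ be a circle bundle with simply-connected total space whose Euler class is a non-zero multiple of a K\"ahler class. Then $E$ is not formal.
\end{theo}

\begin{proof}[\textsc{Proof}]
For odd $j$ the Gysin sequence identifies $H^j(E)$ with the kernel of multiplication by the Euler class on $H^{j-1}(X)$. By the Hard Lefschetz theorem this kernel is zero for $j\leq n$. All generators of the minimal model of $E$ have degree at most $n$. Hence all closed generators have even degree.

If $E$ were formal, then its cohomology would be generated by the classes of the closed generators, for a suitable choice of the generating space (\cite{DGMS75}, theorem 4.1). This contradicts $H^{2n+1}(E)\neq0$.
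\end{proof}

\begin{ex}
The Grassmannian of $p$-planes in $\cc^{p+q}$ has complex dimension $pq$, and its rational homotopy ends in degree $2(p+q)-1$. For $\Sp(n)/\U(n)$ these numbers are $n(n+1)/2$ and $4n-1$. Both spaces have $b_2=1$. So theorems \ref{theoB} and \ref{theo01} show that
\begin{align*}
\frac{\SU(p+q)}{\SU(p)\times\SU(q)}\times\SU(p+q)\qquad\textrm{and}\qquad\frac{\Sp(n)}{\SU(n)}\times\Sp(n)
\end{align*}
are non-formal generalised K\"ahler manifolds. Here $p,q\geq4$ with $p+q$ even, and $n\geq7$ is odd. In the other parities one adds a factor $\s^3$.
\end{ex}

\section{Proof of proposition C and local cuts}\label{sec02}

The usual cut is a quotient of $W\times\cc$, and it changes the metric on all of $W$. We replace $\cc$ by a disc whose orbits become infinitely long at the boundary. The change then dies out smoothly.

\begin{proof}[\textsc{Proof of proposition \ref{propC}}]
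Put $u=v+\xi=\J_1\dif\mu$. This section is invariant and isotropic; in particular $\xi(v)=0$.

On the disc $\Delta=\{\zeta\in\cc:|\zeta|^2<2\varepsilon\}$ let $\nu=\varepsilon+|\zeta|^2/2$ and $\theta=\arg\zeta$. Choose a smooth function $h$ on $(\varepsilon,\infty)$ which equals $1/(2\nu-2\varepsilon)$ near $\varepsilon$, is positive on $(\varepsilon,2\varepsilon)$ and vanishes on $[2\varepsilon,\infty)$. Then
\begin{align*}
h(\nu)\,\dif\nu^2+h(\nu)^{-1}\dif\theta^2
\end{align*}
is a smooth K\"ahler metric on $\Delta$. We view it as a generalised K\"ahler structure whose first member is the symplectic one, oriented so that
\begin{align*}
\J_1\partial_\theta=\dif\nu,\qquad\qquad\J_1\dif\theta=\partial_\nu .
\end{align*}
The four sections $\partial_\nu,\dif\theta,\partial_\theta,\dif\nu$ are orthogonal for $(\cdot,\cdot)$. Their squared lengths are $h,h,1/h,1/h$.

\vspace{2mm}

\emph{The quotient.} On $W\times\Delta$ we have $\J_1\dif(\mu-\nu)=u+\partial_\theta$, and this section is a symmetry. The diagonal circle action is free on the regular level set $P=\{\mu=\nu\}$. The manifold $Q=P/\s^1$ is $\{\varepsilon\leq\mu<2\varepsilon\}$ with the orbits in its boundary collapsed. We recall from \cite{LT06,BCG07} why $Q$ is generalised K\"ahler.

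Along $P$ let $K$ be spanned by $u+\partial_\theta$ and $\dif\mu-\dif\nu$. It is isotropic and $\J_1$-invariant. Restriction to $P$ followed by lemma \ref{lemma01} identifies $(K^\perp/K)/\s^1$ with $\TT Q$. The $(\cdot,\cdot)$-orthogonal complement of $K$ in $K^\perp$ is $C=(K+\G K)^\perp$. It is invariant under $\J_1$ and $\G$. So the isomorphism $C\cong K^\perp/K$ transports $\J_1$ and $\J_2$ to $\TT Q$, and the norm on $\TT Q$ is the quotient norm.

Let $D_j$ be the $i$-eigenbundle of $\J_j$ on $W\times\Delta$. The image of $D_j\cap K^\perp_\cc$ in $\TT Q\otimes\cc$ is isotropic, and it contains the $i$-eigenbundle of the transported $\J_j$. Hence the two coincide. The bundle $D_j$ contains no non-zero multiple of the real conormal $\dif\mu-\dif\nu$. So it restricts to a smooth Dirac structure on $P$ (cf.~\cite{Cou90}). For $j=1$ this restriction contains $u+\partial_\theta$ at every point. For $j=2$ it does so at no point, since $K\cap\J_2K=K\cap\G K=0$. In both cases lemma \ref{lemma01} gives integrability on $Q$.

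\vspace{2mm}

\emph{Comparison with $M$.} In lemma \ref{lemma01} we choose a connection form which equals $\dif\theta$ where $\nu>3\varepsilon/2$. There $b=\xi\wedge\dif\theta$. The slice $\theta=0$ identifies this part of $Q$ with
\begin{align*}
A=\{3\varepsilon/2<\mu<2\varepsilon\}\subseteq M .
\end{align*}
The form $b$ vanishes on the slice. Thus the $3$-form of $Q$ equals $H$ on $A$. For the same reason $x\in\TT A$ is represented in $K^\perp$ by
\begin{align*}
\tilde x=x+\langle x,\dif\mu\rangle\,\partial_\nu-\langle x,u\rangle\,\dif\theta ,
\end{align*}
whose vector part is tangent to the slice. From $\J_1\dif\mu=u$ one obtains $\J_1\tilde x=\widetilde{\J_1x}$. So $\J_1$ is unchanged on $A$.

The new squared norm of $x$ is the minimum of
\begin{align*}
\big|\tilde x+r(u+\partial_\theta)+t(\dif\mu-\dif\nu)\big|^2
\end{align*}
over $r,t\in\rr$. The sections $u$ and $\dif\mu$ are $(\cdot,\cdot)$-orthogonal and have the same length. Therefore the minimum is
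\begin{align}\label{eqn05}
|x|^2+h\,\big(\langle x,\dif\mu\rangle^2+\langle x,u\rangle^2\big)-\frac{h}{1+h|\dif\mu|^2}\,\big((x,\dif\mu)^2+(x,u)^2\big),
\end{align}
where $h=h(\mu)$.

Expression \eqref{eqn05} extends smoothly across $\mu=2\varepsilon$, and it equals $|x|^2$ for $\mu\geq2\varepsilon$. Hence the new operators $\G$ and $\J_2=\J_1\G$ extend smoothly by the old ones. The generalised K\"ahler equations hold on both sides of the hypersurface $\{\mu=2\varepsilon\}$, so by continuity they hold on it.
\end{proof}

\section{Non-formal examples in all possible dimensions}\label{sec03}

We first construct the example in dimension eight. It is a blow-up of $\s^3\times\s^3\times\s^2$ along two linked submanifolds. The pattern is modelled on the moment-angle manifold of a cube with two truncated edges, whose Massey product was found by Baskakov \cite{Bas03} (see also \cite{DS07}).

Regard $\s^3$ as the group of unit quaternions $g=z+w\mathbf j$ with the round metric. Let $\varphi=\arg z$ and $\psi=\arg w$. On $\su(2)\oplus\su(2)$ we take the admissible complex structure which is $\frac12\ad\mathbf i$ on the span of $\mathbf j,\mathbf k$ in each summand and which sends $(\mathbf i,0)$ to $(0,\mathbf i)$. We use it for both $I_-$ and $I_+$ in proposition \ref{propA}, with $U$ trivial. The resulting structure on $\s^3\times\s^3$ is invariant under left and right translations by the maximal torus. Equivalently, it is invariant under the rotations of the four complex coordinates.

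\begin{lemma}\label{lemma03}
For the coordinates of either factor we have
\begin{align*}
\J_1\dif\log|w|&=2\partial_\varphi+|z|^2\dif\psi&&\textrm{where }w\neq0,\\
\J_2\dif\log|z|&=-2\partial_\psi-|w|^2\dif\varphi&&\textrm{where }z\neq0.
\end{align*}
Both sections are symmetries.
\end{lemma}

\begin{proof}[\textsc{Proof}]
We have $\mathbf i^L=\partial_\varphi-\partial_\psi$ and $\mathbf i^R=\partial_\varphi+\partial_\psi$. Moreover $\partial_\varphi^\flat=|z|^2\dif\varphi$ and $\partial_\psi^\flat=|w|^2\dif\psi$. At a point $g$ put $a=\Ad_g\mathbf i$ and $b=\Ad_g^{-1}\mathbf i$, so that $a^R=\mathbf i^L$ and $b^L=\mathbf i^R$ at $g$. Consider the function
\begin{align*}
f=B(a,\mathbf i)=B(\mathbf i,b)=|z|^2-|w|^2 .
\end{align*}
Differentiation gives $\dif f(Y^L-X^R)=B(Y,[\mathbf i,b])-B(X,[a,\mathbf i])$. In terms of \eqref{eqn01} this says that $\dif f=s([a,\mathbf i],[\mathbf i,b])$. Both entries lie in the span of $\mathbf j$ and $\mathbf k$. By \eqref{eqn03} we obtain
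\begin{align*}
\J_1\dif f&=2\,s(a-f\mathbf i,\,f\mathbf i-b)=-8|w|^2\partial_\varphi-4|z|^2|w|^2\dif\psi,\\
\J_2\dif f&=-2\,s(a-f\mathbf i,\,b-f\mathbf i)=-8|z|^2\partial_\psi-4|z|^2|w|^2\dif\varphi .
\end{align*}
Since $\dif f=-4|w|^2\dif\log|w|=4|z|^2\dif\log|z|$, the two formulas follow.

Their right-hand sides equal $s(-\mathbf i,\mathbf i)+\dif\psi$ and $s(\mathbf i,\mathbf i)-\dif\varphi$. Each is the sum of a symmetry and a closed $1$-form, and hence a symmetry.
\end{proof}

\begin{theo}\label{theo02}
There is a compact simply-connected generalised K\"ahler manifold of dimension eight with a non-trivial triple Massey product.
\end{theo}

\begin{proof}[\textsc{Proof}]
Give $\s^2$ its round K\"ahler structure, labelled so that $\J_2$ is the symplectic member. Fix $p\in\s^2$. Let $\mu_0\geq0$ be the height function vanishing at $p$, scaled so that $\J_2\dif\mu_0$ generates the rotation about $p$ with period $2\pi$. Let $X=\s^3\times\s^3\times\s^2$ carry the product structure, and denote its points by $(g_1,g_2,y)$. Consider the disjoint submanifolds
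\begin{align*}
N_1&=\{z_1=z_2=0\}\cong\s^1\times\s^1\times\s^2,\\
N_2&=\{w_1=0,\ y=p\}\cong\s^1\times\s^3,
\end{align*}
and near them the functions
\begin{align*}
\mu_1=-\tfrac12\log|w_1|-\tfrac12\log|w_2|,\qquad\qquad\mu_2=-\tfrac12\log|z_1|+\mu_0 .
\end{align*}
For small $c>0$ the sets $W_j=\{\mu_j<c\}$ are disjoint, and $W_j=N_j\times B_j$ for a $4$-ball $B_j$. The ball $B_1$ has the coordinates $z_1,z_2$. The ball $B_2$ has the coordinate $w_1$ and a complex coordinate centred at $p$.

By lemma \ref{lemma03} the section $\J_j\dif\mu_j$ is a symmetry. Its vector part rotates the two coordinates of $B_j$ with weights $\pm1$. So proposition \ref{propC} applies on $W_1$ with $\J_1$ and on $W_2$ with $\J_2$. We obtain a compact generalised K\"ahler manifold $M$. It arises from $X$ by replacing each $N_j\times B_j$ by $N_j\times\tilde B_j$, where $\tilde B_j$ is the open disc bundle over $\s^2$ with Euler number $\pm1$. Since the $N_j$ have codimension four, van Kampen's theorem shows that $M$ is simply-connected.

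Choose a compactly supported closed $2$-form on $\tilde B_j$ whose square has integral $\pm1$. Pull it back to $N_j\times\tilde B_j$ and extend it by zero to a form $\tau_j$ on $M$. Then $\tau_1\tau_2=0$. Furthermore $\sigma=\tau_1\,\dif\psi_2$ is a closed $3$-form on $M$ with $\tau_2\sigma=0$.

Let $\pi\colon M\to X$ be a smooth map which collapses the zero sections of the $\tilde B_j$ and is the identity outside $\{\mu_1<2\varepsilon\}\cup\{\mu_2<2\varepsilon\}$. It induces isomorphisms $H^4_c(B_j)\cong H^4_c(\tilde B_j)$. Consequently $[\tau_2^2]$ is pulled back from $H^4(X)=0$, and we may write $\tau_2^2=\dif\gamma$. In the same way $[\tau_1\sigma]=[\tau_1^2\dif\psi_2]$ is, up to a factor, the pullback of the Poincar\'e dual of the cycle
\begin{align*}
Z=\{z_1=0\}\times\{q\}\times\s^2\subseteq X,
\end{align*}
where $q\in\s^3$ is arbitrary. This cycle is the boundary of
\begin{align*}
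Y=\{z_1\in\rr_{\geq0}\}\times\{q\}\times\s^2 .
\end{align*}
Hence $[\tau_1\sigma]=0$.

The Massey product $\langle[\tau_2],[\tau_2],[\tau_1]\rangle$ is represented by $\gamma\tau_1$. Its indeterminacy is $[\tau_2]H^3(M)+[\tau_1]H^3(M)$, and we have seen that $[\sigma]$ annihilates this space. So it suffices to show that $\int_M\gamma\tau_1\sigma\neq0$.

Choose $q$ with $2\varepsilon<-\frac12\log|w(q)|<c$. Then $Z$ lies in $N_1\times\tilde B_1$, and $Y$ avoids $\{\mu_1\leq2\varepsilon\}$. On $N_1\times\tilde B_1$ the form $\gamma$ is closed, so it is cohomologous to a form pulled back from $N_1$. Integrating over $\tilde B_1$ and over $\psi_2$ yields
\begin{align*}
\int_M\gamma\,\tau_1^2\,\dif\psi_2=\pm2\pi\int_Z\gamma .
\end{align*}
The manifold $Y$ meets $N_2\times B_2$ in exactly one copy of $B_2$, namely the one with $\varphi_1=0$ and $g_2=q$. Replacing this copy by $\tilde B_2$ we obtain a compact oriented submanifold $\tilde Y\subseteq M$ with boundary $Z$. By Stokes' theorem
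\begin{align*}
\int_Z\gamma=\int_{\tilde Y}\tau_2^2=\pm1 .
\end{align*}
So the Massey product is non-trivial.
\end{proof}

\begin{proof}[\textsc{Proof of theorem \ref{theoD}}]
A generalised K\"ahler manifold has even dimension, and compact simply-connected manifolds of dimension at most six are formal by \cite{NM78}. So the condition on $d$ is necessary. The case $d=8$ is theorem \ref{theo02}.

Let $d=2n+4$ with $n\geq3$, and let $m\geq1$. Denote by $U$ the kernel of the character $(t_1\cdots t_{n-1})^m\,t_n$ of the standard maximal torus of $\SU(2)^n$. This kernel is a torus. Hence $E_{n,m}=\SU(2)^n/U$ is simply-connected. It is the circle bundle over $(\s^2)^n$ with Euler class
\begin{align*}
m(x_1+\dots+x_{n-1})+x_n
\end{align*}
up to sign, where the $x_j$ are the standard generators. This is a K\"ahler class. The rational homotopy of $(\s^2)^n$ lies in degrees at most $3\leq n$. By theorem \ref{theo01} the space $E_{n,m}$ is not formal, and so neither is the $d$-dimensional homogeneous space
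\begin{align*}
E_{n,m}\times\s^3 .
\end{align*}
By theorem \ref{theoB}, with $G=\SU(2)$ and $L$ the maximal torus, this product is generalised K\"ahler.

Finally, the Gysin sequence identifies $H^4(E_{n,m}\times\s^3;\zz)=H^4(E_{n,m};\zz)$ with the degree four part of
\begin{align*}
\zz[x_1,\dots,x_{n-1}]\Big/\Big(x_1^2,\dots,x_{n-1}^2,\ 2m^2\sum_{i<j}x_ix_j\Big).
\end{align*}
Its torsion subgroup has order $2m^2$. So different values of $m$ give different homotopy types.
\end{proof}

\section{Proof of theorem E and hypercomplex structures}\label{sec04}

Suppose that in proposition \ref{propA} each of $\fm_\pm$ carries three admissible complex structures which satisfy the quaternion relations. We call this an \emph{admissible triple}. All the resulting generalised K\"ahler structures share $H$ and $\G$. So $\biq{G}{U}$ is generalised hyperk\"ahler.

We obtain such triples from the construction of Joyce \cite{Joy92}, which we recall for $\su(N)$ with $N\geq3$. The splitting $\cc^N=\cc^2\oplus\cc^{N-2}$ gives an orthogonal decomposition
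\begin{align*}
\su(N)=\rr z\oplus\su(2)\oplus\mathfrak f\oplus\su(N-2).
\end{align*}
Here $z$ centralises $\su(2)\oplus\su(N-2)$, and $\mathfrak f\cong\operatorname{Hom}(\cc^{N-2},\cc^2)$ is the off-diagonal part. Identify $\su(2)$ with the imaginary quaternions. Scale $z$ to have the same length as $\mathbf i$, and identify $\rr z\oplus\su(2)$ with $\hh$ by sending $z$ to $1$.

For $e\in\{\mathbf i,\mathbf j,\mathbf k\}$ let $I_e$ be left multiplication by $e$ on $\hh$ and $\ad e$ on $\mathfrak f$. These are orthogonal complex structures. They satisfy the quaternion relations and commute with $\SU(N-2)$. The $i$-eigenspace of $I_e$ is
\begin{align}\label{eqn06}
\cc\,(z-ie)\oplus\mathfrak n_e ,
\end{align}
where $\mathfrak n_e$ is the sum of the eigenspaces of $-i\ad e$ with positive eigenvalue. As $z$ and $\su(N-2)$ commute with $e$ and with each other, \eqref{eqn06} is a subalgebra normalised by $\su(N-2)$.

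\begin{proof}[\textsc{Proof of theorem \ref{theoE}}]
We start with the second assertion. Repeating the step above, we obtain admissible triples on the orthogonal complement of $\su(2k+1)$ in $\su(2n+1)$ and on $\su(2n+1)$ itself. Let $U=\SU(2k+1)$ act on $\SU(2n+1)^2$ via $\lambda_-(u)=(u,1)$ and $\lambda_+(u)=(1,u)$. Then both $\fm_\pm$ carry admissible triples. As in the proof of theorem \ref{theoB}, the quotient is the stated product $M$.

The rational cohomology of $M$ is an exterior algebra with generators in degrees $3,5,\dots,4n+1$ and further generators in degrees $4k+3,4k+5,\dots,4n+1$. In particular $b_1=b_2=0$ and $b_3=1$. Suppose that a product of a Lie group and a K\"ahler manifold has this cohomology. Then the K\"ahler factor is a point and the group is simple. But the largest exponent of a simple group occurs only once, whereas $M$ has two generators of degree $4n+1$.

For the first assertion let $Z=\{\operatorname{diag}(t,t,t^{-2})\}\subseteq\SU(3)$, with Lie algebra $\mathfrak z=\rr z$. Put
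\begin{align*}
U=\{(t_1,t_2,t_3)\in Z^3: t_1t_2t_3=1\}.
\end{align*}
This torus acts on $\Gamma=\SU(3)^4\times T^2$ by \eqref{eqn04}. The quotient is
\begin{align*}
M'=(\SU(3)^3/U)\times\SU(3)\times T^2,
\end{align*}
and it has dimension $32$.

The complement of $\lambda_\pm(\fu)$ in the abelian algebra $\mathfrak z^4\oplus\rr^2$ has dimension four. Choose an orthogonal basis $z_1,\dots,z_4$ of it, consisting of vectors of the same length as $\mathbf i$. Then $\fm_\pm$ is the orthogonal sum of the spaces $\rr z_j\oplus\su(2)\oplus\mathfrak f$, where $\su(2)\oplus\mathfrak f$ is taken in the $j$-th factor. On each of them we define $I_e$ as above, with $z_j$ in place of $z$. The $z_j$ and the group $Z^4$ centralise all four copies of $\su(2)$. So the sum of the four spaces \eqref{eqn06} is a $U$-invariant subalgebra. We have found admissible triples, and $M'$ is generalised hyperk\"ahler.

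After rescaling the generators, the standard Sullivan model of $\SU(3)^3/U$ is
\begin{align*}
\Lambda\langle y_1,y_2,a_1,a_2,a_3,b_1,b_2,b_3\rangle,\qquad\dif a_j=y_j^2,\quad\dif b_j=y_j^3,
\end{align*}
where $\deg y_j=2$ and $y_3=-y_1-y_2$. Replacing $b_j$ by $b_j-y_ja_j$ turns it into the model of $E_{3,1}\times(\s^5)^3$. We saw in section \ref{sec03} that $E_{3,1}$ is not formal. Hence $M'$ is not formal.
\end{proof}

The class $[H]$ is non-zero in all our non-formal examples. On the biquotients it pulls back to the class of $\eta=-c/2$. In theorem \ref{theo02} it is non-zero on a sphere $\{g_1\}\times\s^3\times\{y\}$ which avoids both cuts. Our methods therefore leave open the following

\begin{ques}
Is a compact generalised K\"ahler manifold with exact $3$-form $H$ formal?
\end{ques}

\end{document}
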